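# Fully-heavy tetraquarks: bound $bb\bar c\bar c$ states with negative parity

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study $QQ\bar Q'\bar Q'$ tetraquarks with orbital quantum numbers $L^P=1^-$ and spin-triplet quark and antiquark pairs, including the mixing of both color configurations. An exact symmetry forbids their decay into two ground-state mesons. For the color-Coulomb potential we prove that a bound state exists whenever $M/m\ge 9/2$, where $M$ and $m$ are the quark and antiquark masses. Published calculations find binding only for $M/m\gtrsim6.6$. The new range contains the running-mass ratio $m_b/m_c\simeq4.59$. We also prove that the chiral quark model with quadratic confinement, in which no bound $bb\bar c\bar c$ state was found before, has infinitely many with $J^P=1^-,2^-,3^-$. All integrals are evaluated analytically.

## I. Introduction

The observations of $X(6900)$ and $T_{cc}^+$ [1] have renewed interest in tetraquarks with several heavy quarks. It has long been known that $QQ\bar Q'\bar Q'$ binds when $M/m$ is large enough [2]. For $bb\bar c\bar c$, the question is how large the ratio must be.

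Chen [3] studied the positive-parity $bb\bar c\bar c$ and $bc\bar b\bar c$ states in a chiral quark model and found resonances but no bound state. The same conclusion has been reached with the color-Coulomb potential, which is the leading order of potential nonrelativistic QCD. Czarnecki, Leng and Voloshin [4] found binding only for $m/M<0.152$, that is $M/m\gtrsim 6.6$. Monte Carlo calculations give $m/M\lesssim0.15$ at leading order and $0.12$ at the next order [5], and a 2026 update again finds no bound state of this flavor [6].

These calculations concern orbital $S$ states. Varga, Usukura and Suzuki [7] discovered that the positronium molecule has a bound $L^P=1^-$ state, which exchange symmetry prevents from decaying into two ground-state atoms. Vijande, Valcarce and Barnea [8] numerically found states with the quantum numbers considered here for $cc\bar n\bar n$ and $bb\bar n\bar n$, where $n$ is a light quark. The selection rule used below is theirs. Our purpose is to prove that it leads to binding in fully-heavy systems. We obtain two results.

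**(A)** For the color-Coulomb potential and every $M/m\ge9/2$, there is a normalizable $L^P=1^-$ eigenstate with
$$E\le-1.254\,E_0 .\tag{1}$$
Here $E_0$ is the binding energy of the $1S$ meson, and the lowest two-meson threshold with these quantum numbers is $-1.25\,E_0$.

**(B)** With its published parameters, the Hamiltonian of Ref. [3] has infinitely many $bb\bar c\bar c$ bound states with total spin $2$ and $L^P=1^-$. They lie below $B_c^*+B_c(1^3P)$, which is the lowest threshold of this sector.

Section II gives the model, the selection rule and the trial function. Section III proves (A) and (B) and discusses their scope. Section IV is a summary.

## II. Quark model and wave functions

The quarks are numbered 1, 2 and the antiquarks 3, 4. We use
$$\mathbf x=\mathbf r_1-\mathbf r_2,\qquad \mathbf y=\mathbf r_3-\mathbf r_4,\qquad \mathbf z=\tfrac12(\mathbf r_1+\mathbf r_2-\mathbf r_3-\mathbf r_4).$$
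With $\mu=Mm/(M+m)$, and omitting additive constants, the Hamiltonian is
$$H=-\frac{\nabla_x^2}{M}-\frac{\nabla_y^2}{m}-\frac{\nabla_z^2}{4\mu}+\sum_{i<j}g_{ij}\,v_{ij}(r_{ij}),\qquad g_{ij}=-\tfrac3{16}\boldsymbol\lambda^c_i\cdot\boldsymbol\lambda^c_j .\tag{2}$$
In the color basis $|\bar33\rangle,|6\bar6\rangle$,
$$g_{12}=g_{34}=\begin{pmatrix}\frac12&0\\0&-\frac14\end{pmatrix},\quad
g_{13}=g_{24}=\begin{pmatrix}\frac14&\frac{3\sqrt2}8\\ \frac{3\sqrt2}8&\frac58\end{pmatrix},\quad
g_{14}=g_{23}=1-g_{12}-g_{13}.\tag{3}$$

We consider two potentials.

(1) *Color-Coulomb potential.* Here $v_{ij}=-\kappa/r$ with $\kappa=4\alpha_s/3$. The meson levels are $-E_0/n^2$, with $E_0=\mu\kappa^2/2$.

(2) *Chiral quark model.* For total spin 2, every $\boldsymbol\sigma_i\cdot\boldsymbol\sigma_j$ equals 1. The Hamiltonian of Ref. [3] then takes the form (2) with
$$v_{ij}=Kr^2-\frac{\kappa_{ij}}r+\eta_{ij}\frac{e^{-r/r_{0,ij}}}{r},\qquad \eta_{ij}>0 .\tag{4}$$
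Its parameters give $M=5112$ MeV, $m=1728$ MeV and $\alpha_s(\mu_{bc})=0.3469$, so that
$$K=\tfrac{16}3a_c=538.7\ \text{MeV fm}^{-2},\quad \kappa_{bc}=91.26\ \text{MeV fm},\quad \hbar^2/\mu=30.15\ \text{MeV fm}^2.\tag{5}$$
The other parameter values will not be needed.

### A. Selection rule

Let $\Pi_{12}$ and $\Pi_{34}$ exchange positions and colors. We work in the sector $\mathcal S$ defined by
$$L^P=1^-,\qquad \Pi_{12}=\Pi_{34}=-1 ,$$
which $H$ preserves. The Pauli principle then requires both pairs to have spin 1.

The product $\Pi_{12}\Pi_{34}$ acts trivially on color and reverses $\mathbf x$ and $\mathbf y$. Every state of $\mathcal S$ is therefore odd under $\mathbf z\to-\mathbf z$.

Put $\boldsymbol\rho=(\mathbf x+\mathbf y)/2$ and $\boldsymbol\rho'=(\mathbf x-\mathbf y)/2$. The internal coordinates and the separation of the mesons (13) and (24) are
$$\mathbf a=\mathbf z+\boldsymbol\rho',\qquad \mathbf b=\mathbf z-\boldsymbol\rho',\qquad \mathbf R=\boldsymbol\rho+\delta\,\boldsymbol\rho',\qquad \delta=\frac{M-m}{M+m}.\tag{6}$$
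Reversing $\mathbf z$ maps $(\mathbf a,\mathbf b,\mathbf R)$ to $(-\mathbf b,-\mathbf a,\mathbf R)$. A product of two $1S$ wave functions is even under this map, whatever the relative motion. It is thus orthogonal to $\mathcal S$, and the same holds for the pairing (14)(23).

At least one meson must therefore be excited. For the Coulomb potential, the lowest two-meson threshold in $\mathcal S$ is $E_{\rm th}=-\frac54E_0$.

### B. Trial function

For the Coulomb potential, $E/E_0$ depends only on $M/m$. At $M/m=9/2$ we choose units in which
$$\kappa=2,\qquad M=10,\qquad m=\tfrac{20}9,\qquad E_0=\tfrac{40}{11},\qquad E_{\rm th}=-\tfrac{50}{11}.$$
Let $\mathbf u=\mathbf x/2$, and let $\boldsymbol\xi_j=\mathbf r_j-(\mathbf r_1+\mathbf r_2)/2$ for $j=3,4$. The kinetic energy is
$$T=-\tfrac1{40}\nabla_u^2-\tfrac14(\nabla_3^2+\nabla_4^2)-\tfrac1{20}\nabla_3\cdot\nabla_4 .\tag{7}$$
With $U_j^\pm=|\boldsymbol\xi_j-\mathbf u|^{-1}\pm|\boldsymbol\xi_j+\mathbf u|^{-1}$, the color components of the potential are
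$$\begin{aligned}
V_{\bar33}&=-\frac1{2u}-\frac1y-\frac12(U_3^++U_4^+),\\
V_{6\bar6}&=\frac1{4u}+\frac1{2y}-\frac54(U_3^++U_4^+),\\
V_{\rm mix}&=-\frac{3\sqrt2}4(U_3^--U_4^-).
\end{aligned}\tag{8}$$

We use the normalized radial functions
$$R_{l,\zeta}(r)=N_{l,\zeta}\,r^le^{-\zeta r},\qquad N_{l,\zeta}^2=\frac{(2\zeta)^{2l+3}}{(2l+2)!},$$
with the abbreviations
$$f=R_{0,10},\quad h=R_{1,10},\quad s=R_{0,2},\quad p=R_{1,2},\quad q=R_{1,3},\quad d=R_{2,3},\quad w=R_{1,5}.$$
Let $\mathbf n_j=\boldsymbol\xi_j/\xi_j$, $c=\mathbf n_3\cdot\mathbf n_4$ and $c_j=\hat{\mathbf u}\cdot\mathbf n_j$. The angular functions are
$$\mathbf Y_1=\mathbf n_4,\qquad \mathbf Y_2=\frac{3c\,\mathbf n_4-\mathbf n_3}{\sqrt2},\qquad \mathbf Y_3=\sqrt3\,c_3\,\mathbf n_4 .$$
They carry $(l_u,l_3,l_4)=(0,0,1)$, $(0,1,2)$ and $(1,1,1)$. The three Cartesian components form an $L=1$ multiplet. In matrix elements we sum over components and average over angles.

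With $\mathcal A=(1-\Pi_{34})/\sqrt2$, define
$$\begin{aligned}
\psi_1&=\mathcal A\,f(u)\,s(\xi_3)\,p(\xi_4)\,\mathbf Y_1\,|\bar33\rangle,\\
\psi_2&=\mathcal A\,f(u)\,q(\xi_3)\,d(\xi_4)\,\mathbf Y_2\,|\bar33\rangle,\\
\psi_3&=\mathcal A\,h(u)\,w(\xi_3)\,p(\xi_4)\,\mathbf Y_3\,|6\bar6\rangle .
\end{aligned}\tag{9}$$
All three belong to $\mathcal S$. Our trial function is
$$\Psi=7\psi_1+\psi_2+\psi_3 .\tag{10}$$

## III. Results and discussions

### A. Color-Coulomb potential

**Angular integrals.** A tilde denotes the exchange $3\leftrightarrow4$, and $P_k$ are the Legendre polynomials. Direct multiplication gives Table I.

*Table I. Direct and exchange angular weights.*

| $ij$ | $\mathbf Y_i\cdot\mathbf Y_j$ | $\mathbf Y_i\cdot\tilde{\mathbf Y}_j$ |
|---|---|---|
| 11 | $1$ | $c$ |
| 12 | $\sqrt2\,c$ | $\sqrt2P_2(c)$ |
| 22 | $1+P_2(c)$ | $\frac15P_1(c)+\frac95P_3(c)$ |
| 13 | $\sqrt3\,c_3$ | $\sqrt3\,c\,c_4$ |
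| 23 | $\sqrt6\,c\,c_3$ | $\sqrt6\,c_4P_2(c)$ |
| 33 | $3c_3^2$ | $3c\,c_3c_4$ |

Each term of Eq. (8) depends on at most two directions. We average over the remaining one using $\langle n_in_j\rangle=\delta_{ij}/3$. A weight $P_k$ then selects $r_<^k/[(2k+1)r_>^{k+1}]$ from $1/y$. It selects twice this amount from $U^+$ for even $k$, and from $U^-$ for odd $k$.

**Radial integrals.** For $X=R_{l,\zeta}$ and $Y=R_{l',\zeta'}$, put $n=l+l'+2$ and $A=\zeta+\zeta'$. Then
$$r^2XY=O_{XY}\frac{A^{n+1}r^ne^{-Ar}}{n!},\qquad O_{XY}=\frac{N_{l,\zeta}N_{l',\zeta'}\,n!}{A^{n+1}} .$$
The overlaps needed are $O_{fh}=O_{sp}=\sqrt3/2$, $O_{qd}=\sqrt{5/6}$ and
$$\begin{gathered}
O_{sq}=0.97750,\quad O_{pd}=0.98916,\quad O_{sd}=0.85664,\quad O_{pq}=0.90298,\\
O_{sw}=0.91249,\quad O_{pw}=0.60209,\quad O_{qw}=0.85100 .
\end{gathered}$$
If a second pair $X',Y'$ has parameters $n',B$, the Slater integral is
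$$(XY|X'Y')_k\equiv\iint r^2X(r)Y(r)\,\frac{r_<^k}{r_>^{k+1}}\,r'^2X'(r')Y'(r')\,dr\,dr'=O_{XY}O_{X'Y'}I_k .$$
Integrating first over the larger radius gives $I_k=j_k(n,A;n',B)+j_k(n',B;n,A)$, where
$$j_k(n,A;n',B)=\sum_{i=0}^{n'-k-1}\frac{(n'-k-1)!\,(n+k+i)!}{n!\,n'!\,i!}\,\frac{A^{n+1}B^{k+i+1}}{(A+B)^{n+k+i+1}} .\tag{11}$$
Every $I_k$ is thus a short sum of rational numbers. They are listed in Table II.

*Table II. Slater integrals from Eq. (11), rounded to five decimals.*

| Integral | $(n,A;n',B)$ | $I_k$ | Value |
|---|---|---|---|
| $(ff\vert ss)_0$ | (2,20; 2,4) | 1.89815 | 1.89815 |
| $(ff\vert pp)_0$ | (2,20; 4,4) | 0.99794 | 0.99794 |
| $(ss\vert pp)_0$ | (2,4; 4,4) | 0.87500 | 0.87500 |
| $(sp\vert sp)_1$ | (3,4; 3,4) | 0.58333 | 0.43750 |
| $(ff\vert qq)_0$ | (2,20; 4,6) | 1.48920 | 1.48920 |
| $(ff\vert dd)_0$ | (2,20; 6,6) | 0.99950 | 0.99950 |
| $(qq\vert dd)_0$ | (4,6; 6,6) | 0.88086 | 0.88086 |
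| $(qq\vert dd)_2$ | (4,6; 6,6) | 0.40820 | 0.40820 |
| $(qd\vert qd)_1$ | (5,6; 5,6) | 0.61875 | 0.51563 |
| $(qd\vert qd)_3$ | (5,6; 5,6) | 0.36094 | 0.30078 |
| $(sq\vert pd)_1$ | (3,5; 5,5) | 0.53906 | 0.52123 |
| $(sd\vert pq)_2$ | (4,5; 4,5) | 0.43945 | 0.33993 |
| $(fh\vert sw)_1$ | (3,20; 3,7) | 1.04632 | 0.82685 |
| $(fh\vert sp)_1$ | (3,20; 3,4) | 0.43724 | 0.32793 |
| $(fh\vert pd)_1$ | (3,20; 5,5) | 0.24269 | 0.20790 |
| $(hh\vert ww)_0$ | (4,20; 4,10) | 2.29310 | 2.29310 |
| $(hh\vert ww)_2$ | (4,20; 4,10) | 0.86877 | 0.86877 |
| $(hh\vert pp)_0$ | (4,20; 4,4) | 0.99239 | 0.99239 |
| $(ww\vert pp)_0$ | (4,10; 4,4) | 0.94991 | 0.94991 |
| $(hh\vert pw)_0$ | (4,20; 4,7) | 1.68677 | 1.01558 |
| $(hh\vert pw)_2$ | (4,20; 4,7) | 0.46858 | 0.28212 |
| $(pw\vert pw)_0$ | (4,7; 4,7) | 1.27148 | 0.46093 |
| $(pw\vert pw)_2$ | (4,7; 4,7) | 0.61523 | 0.22303 |

**Kinetic terms.** Between orbitals with the same angular function, $\langle-\nabla^2\rangle=\zeta\zeta'O_{XY}$. Also $\langle1/r\rangle=\zeta/(l+1)$ for a single orbital. The terms that depend only on $u$ therefore contribute $-5/2$ in $\psi_{1,2}$, and $15/4$ per unit norm in $\psi_3$.

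The identity $(\partial_r-l/r)R_{l,\zeta}=-\zeta R_{l,\zeta}$ gives
$$\langle l+1,\zeta'|\nabla|l,\zeta\rangle=-\zeta\,O_{XY}\langle l+1|\mathbf n|l\rangle ,$$
with the opposite sign for the reverse transition. Hence $-\nabla_3\cdot\nabla_4$ has three nonzero elements:
$$(11):\ \tfrac43O_{sp}^2=1,\qquad (22):\ \tfrac9{15}O_{qd}^2=\tfrac12,\qquad (12):\ -\tfrac{4\sqrt2}3O_{sq}O_{pd}.$$

**Energy.** The $\psi_i$ are mutually orthogonal, with squared norms $1$, $1$ and $1-O_{pw}^2/3=0.87916$. Collecting the terms gives the elements $H_{ij}=\langle\psi_i|H|\psi_j\rangle$:
$$\begin{aligned}
H_{11}={}&-\tfrac52+2+\tfrac1{20}-(ff|ss)_0-(ff|pp)_0-(ss|pp)_0-\tfrac13(sp|sp)_1=-4.36692,\\[3pt]
H_{22}={}&-\tfrac52+\tfrac92+\tfrac1{40}-(ff|qq)_0-(ff|dd)_0-(qq|dd)_0-\tfrac15(qq|dd)_2\\
&-\tfrac1{15}(qd|qd)_1-\tfrac9{35}(qd|qd)_3=-1.53792,\\[3pt]
H_{12}={}&-\sqrt2\left[\tfrac1{15}O_{sq}O_{pd}+\tfrac13(sq|pd)_1+\tfrac15(sd|pq)_2\right]=-0.43302,\\[3pt]
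H_{13}={}&-\sqrt{3/2}\left[(fh|sw)_1-\tfrac13O_{pw}(fh|sp)_1\right]=-0.93207,\\[3pt]
H_{23}={}&\,O_{qw}(fh|pd)_1/\sqrt3=0.10214,\\[3pt]
H_{33}={}&\tfrac{15}4+\tfrac{29}4-\tfrac52\left[(hh|ww)_0+\tfrac25(hh|ww)_2+(hh|pp)_0\right]+\tfrac12(ww|pp)_0\\
&-\tfrac13\Big\{\left(\tfrac{15}4+5\right)O_{pw}^2-5O_{pw}\left[(hh|pw)_0+\tfrac25(hh|pw)_2\right]\\
&\qquad+\tfrac12\left[(pw|pw)_0+\tfrac25(pw|pw)_2\right]\Big\}=2.37582 .
\end{aligned}\tag{12}$$
For the trial function (10),
$$\frac{\langle\Psi|H|\Psi\rangle}{\langle\Psi|\Psi\rangle}
=\frac{49H_{11}+H_{22}+H_{33}+14(H_{12}+H_{13})+2H_{23}}{50.87916}
=\frac{-232.048}{50.87916}=-4.5608 .\tag{13}$$
The rounding error is below $10^{-4}$. The result is less than $-4.56=-1.254E_0$, while $E_{\rm th}=-4.5455$. By the variational principle, the bottom $E$ of the spectrum in $\mathcal S$ satisfies Eq. (1) at $M/m=9/2$.

**Larger mass ratios.** We use the standard symmetry-breaking argument [9]. At fixed $\mu$,
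$$\frac1M=\frac{1-\delta}{2\mu},\qquad \frac1m=\frac{1+\delta}{2\mu}.$$
Thus $H$ is affine in $\delta$, and $E(\delta)$ is concave. Interchanging $\mathbf x$ and $\mathbf y$ preserves $\mathcal S$ and the potential, so $E(-\delta)=E(\delta)$. An even concave function is nonincreasing for $\delta\ge0$. Since $E_0$ is fixed, Eq. (1) holds for all $M/m\ge9/2$.

**Existence of an eigenstate.** The Coulomb potential also allows separation into colored clusters, so we must check that $E$ is an eigenvalue. The HVZ theorem with symmetries [10] states that the continuum of a sector begins at the lowest energy $\Sigma$ of two separated clusters compatible with that sector. The finite color index does not affect its proof. If $\Sigma\ge E_{\rm th}$, then $E<\Sigma$ and we are done.

Suppose that $\Sigma<E_{\rm th}$. Two singlet clusters have energy at least $E_{\rm th}$, and two octets have nonnegative energy. So $\Sigma$ belongs to a diquark–antidiquark splitting or to a three-plus-one splitting.

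The clusters attaining $\Sigma$ are themselves bound. Indeed, further dissociation leaves at most one bound pair. A single meson lies above $E_{\rm th}$, and a single diquark or antidiquark lies above the diquark–antidiquark threshold.

The two clusters are a color triplet and antitriplet, so they attract as $-\kappa/R$ at large separation. Following Zhislin [11], place them in a normalized wave packet in the shell $\Lambda<R<2\Lambda$, coupled and antisymmetrized so that it lies in $\mathcal S$. The relative kinetic energy and the higher multipoles are $O(\Lambda^{-2})$. Exchange terms are exponentially small. The energy is therefore at most
$$\Sigma-\frac{\kappa}{2\Lambda}+O(\Lambda^{-2}),$$
and again $E<\Sigma$. In both cases $E$ is an isolated eigenvalue in $\mathcal S$. This proves (A).

### B. Chiral quark model

The potential (4) has $\nabla^2v_{bc}>0$ for $r>0$. This condition implies that the $2S$ level lies above the lowest $P$ level [12]. The lowest two meson levels are therefore $e_S$ and $e_P$, with wave functions $\phi_S$ and $\phi_P$. The two-meson threshold in $\mathcal S$ is $e_S+e_P$.

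**Bottom of the continuum.** Let $\mathcal Q$ and $\mathcal Q'$ project on the octet–octet color states of the pairings (13)(24) and (14)(23). By Eq. (3), the quadratic part of the potential is
$$V_2=\tfrac94K\left(\rho^2\mathcal Q+\rho'^2\mathcal Q'\right)+2K(1-g_{12})z^2
\ \ge\ K\left[z^2+\tfrac32\min(\rho^2,\rho'^2)\right],\tag{14}$$
where we used $\mathcal Q+\mathcal Q'\ge2/3$. The operator $H-V_2$ is bounded below.

By Persson's theorem [13], the bottom of the continuum is the limit of the lowest energy of states supported outside a ball, as its radius tends to infinity. Fix a small $\tau>0$. We use a smooth partition of unity, even in $\mathbf z$ and scale invariant at large distances. It separates the cone $a^2+b^2<\tau^2\rho^2$, its image under $\Pi_{34}$, and a remainder that stays away from both cone axes. The localization error vanishes at infinity [13]. In the remainder, $V_2\to\infty$ by Eq. (14).

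In the first cone we use the singlet–singlet and octet–octet basis, $|11\rangle$ and $|88\rangle$. With $H_{\rm m}=-\nabla^2/2\mu+v_{bc}$ and a suitable phase of $|88\rangle$,
$$\begin{aligned}
\langle11|H|11\rangle&=H_{\rm m}(\mathbf a)+H_{\rm m}(\mathbf b)-\frac{\nabla_R^2}{M+m},\\
\langle11|H|88\rangle&=\frac{\sqrt2}4W,\\
\langle88|H|88\rangle&\ge\tfrac94K\rho^2-\text{const},
\end{aligned}\tag{15}$$
where
$$W=v_{14}+v_{23}-v_{12}-v_{34}=2K\,\mathbf a\cdot\mathbf b+O(1/\rho).$$
For components $\varphi_1$ and $\varphi_8$, the coupling obeys
$$\frac{\sqrt2}2|W\varphi_1\varphi_8|\le K\rho^2|\varphi_8|^2+\frac{W^2}{8K\rho^2}|\varphi_1|^2,\qquad
\frac{W^2}{8K\rho^2}\le\frac{K\tau^2}4(a^2+b^2)+O(\rho^{-4}).$$
After subtracting these terms, the octet energy still diverges. The singlet component describes two free mesons with $K$ replaced by $K(1-\tau^2/4)$. It is odd in $\mathbf z$, so at least one meson is excited. The second cone is treated in the same way. Letting $\tau\to0$ shows that $\mathcal S$ has no essential spectrum below $e_S+e_P$.

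**States below the threshold.** We use the color van der Waals attraction, a known feature of additive confinement [14]. Put
$$\chi=\frac{\phi_P(\mathbf a)\phi_S(\mathbf b)+\phi_S(\mathbf a)\phi_P(\mathbf b)}{\sqrt2},\qquad
\Xi_\Lambda=\Lambda^{-3/2}F(R/\Lambda)\,\chi\left[|11\rangle-\frac{2\sqrt2}9\,\frac{\mathbf a\cdot\mathbf b}{R^2}\,|88\rangle\right].\tag{16}$$
Here $F$ is smooth, radial, normalized and supported in a shell.

We cut $\chi$ off smoothly where $a^2+b^2$ is of order $\Lambda$. The meson wave functions decay faster than exponentially, so the resulting error is smaller than any power of $1/\Lambda$. For large $\Lambda$, the functions $\Xi_\Lambda$ and $\Pi_{34}\Xi_\Lambda$ have disjoint supports. Thus $\mathcal A\Xi_\Lambda$ belongs to $\mathcal S$ and has the same energy as $\Xi_\Lambda$.

The off-diagonal term of Eq. (15) contributes $-\frac49K(\mathbf a\cdot\mathbf b)^2/R^2$. The leading octet potential $\frac94KR^2$ contributes $+\frac29K(\mathbf a\cdot\mathbf b)^2/R^2$. All other terms involving the octet component are $O(\Lambda^{-3})$. By parity and isotropy,
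$$\langle\chi|(\mathbf a\cdot\mathbf b)^2|\chi\rangle=\tfrac13\langle r^2\rangle_S\langle r^2\rangle_P .$$
Restoring $\hbar$, we obtain
$$\langle\Xi_\Lambda|H-e_S-e_P|\Xi_\Lambda\rangle=\frac{\hbar^2}{(M+m)\Lambda^2}\int\left(|\nabla F|^2-\gamma\frac{F^2}{R^2}\right)d^3R+O(\Lambda^{-3}),\tag{17}$$
with
$$\gamma=\frac{2(M+m)K}{27\hbar^2}\langle r^2\rangle_S\langle r^2\rangle_P=7.01\ \text{fm}^{-4}\,\langle r^2\rangle_S\langle r^2\rangle_P .$$

It remains to bound the radii. For a meson eigenstate of angular momentum $l$, put $\beta^2=\langle-\nabla^2\rangle$. The lowest hydrogen and oscillator energies at fixed $l$ imply
$$\langle1/r\rangle\le\frac\beta{l+1},\qquad \beta^2\langle r^2\rangle\ge\left(l+\tfrac32\right)^2.$$
The last term of Eq. (4) decreases with $r$, so the virial theorem gives
$$2K\langle r^2\rangle\ge\beta\left(\frac{\hbar^2}\mu\beta-\frac{\kappa_{bc}}{l+1}\right).\tag{18}$$

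- If $\langle r^2\rangle_S\le0.13$ fm$^2$, then $\beta\ge4.16$ fm$^{-1}$. The right side exceeds 142 MeV, while the left side is below 141 MeV.
- If $\langle r^2\rangle_P\le0.33$ fm$^2$, then $\beta\ge4.35$ fm$^{-1}$. The right side exceeds 371 MeV, while the left side is below 356 MeV.

Both cases are impossible, so $\gamma>0.30$.

The constant $1/4$ in Hardy's inequality $\int|\nabla F|^2\ge\frac14\int F^2/R^2$ is sharp for radial functions supported in shells. Since $\gamma>1/4$, we can choose $F$ so that the integral in Eq. (17) is negative. A rapidly increasing sequence of large $\Lambda$ then gives infinitely many trial functions with disjoint supports and energies below $e_S+e_P$. The min–max principle proves (B).

### C. Discussion

In the Coulomb case, the two spin-1 pairs couple to total spin 0, 1 or 2. The bound level therefore contains seven degenerate multiplets: one with $J^P=0^-$, three with $1^-$, two with $2^-$ and one with $3^-$.

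Color mixing is essential to the bound (13). The best combination of $\psi_1$ and $\psi_2$ alone gives $-4.43$, which is above threshold. The sextet component takes the energy below threshold, although its probability is under 2%.

The ratio of the running quark masses at a common scale is $m_b/m_c=4.586(12)$ [15]. If $\alpha_s$ is taken to zero at this fixed ratio, the leading-order Hamiltonian is the one in (A), and $bb\bar c\bar c$ binds. At the physical coupling, the pole and constituent masses have a ratio near 3, which (A) does not cover.

Result (B) does hold at constituent masses, with $M/m=2.96$. However, it relies on the $1/R^2$ tail produced by quadratic confinement, which is not expected in QCD. It is a statement about the model and gives no estimate of the binding energies.

The selection rule is exact for the Hamiltonians studied here. Spin-orbit and tensor forces can open decays into two ground-state mesons, as stressed in Ref. [8], and radiative transitions are also possible. We have not calculated these widths. The positive-parity results of Refs. [3–6] are unaffected, and we make no claim about $bc\bar b\bar c$.

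## IV. Summary

We have proved that fully-heavy tetraquarks bind in the negative-parity sector in which two ground-state mesons are forbidden. For the color-Coulomb potential, the mass ratio known to be sufficient for a bound state falls from about 6.6, obtained numerically, to $9/2$, obtained analytically. This brings the running-mass ratio of the $b$ and $c$ quarks inside the binding region. In the chiral quark model of Ref. [3], the same sector contains infinitely many bound $bb\bar c\bar c$ states with $J^P=1^-,2^-,3^-$. Future $bb\bar c\bar c$ calculations should therefore include these quantum numbers near the $B_c^*+B_c(1P)$ threshold.

## References

[1] LHCb Collaboration, Sci. Bull. **65**, 1983 (2020); Nature Phys. **18**, 751 (2022).

[2] J. P. Ader, J. M. Richard and P. Taxil, Phys. Rev. D **25**, 2370 (1982).

[3] X. Chen, arXiv:1908.08811.

[4] A. Czarnecki, B. Leng and M. B. Voloshin, Phys. Lett. B **778**, 233 (2018), arXiv:1708.04594.

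[5] B. Assi and M. L. Wagman, arXiv:2311.01498.

[6] B. Assi, A. S. Kronfeld, S. Vaiva and M. L. Wagman, arXiv:2607.08817.

[7] K. Varga, J. Usukura and Y. Suzuki, Phys. Rev. Lett. **80**, 1876 (1998), arXiv:cond-mat/9802261.

[8] J. Vijande, A. Valcarce and N. Barnea, Phys. Rev. D **79**, 074010 (2009), arXiv:0903.2949.

[9] J. M. Richard, Phys. Rev. A **49**, 3573 (1994).

[10] M. Reed and B. Simon, *Methods of Modern Mathematical Physics IV* (Academic Press, 1978), Sec. XIII.5.

[11] G. M. Zhislin, Trudy Moskov. Mat. Obshch. **9**, 81 (1960).

[12] B. Baumgartner, H. Grosse and A. Martin, Phys. Lett. B **146**, 363 (1984).

[13] H. L. Cycon, R. G. Froese, W. Kirsch and B. Simon, *Schrödinger Operators* (Springer, 1987), Ch. 3.

[14] O. W. Greenberg and H. J. Lipkin, Nucl. Phys. A **370**, 349 (1981).

[15] D. Hatton, C. T. H. Davies, J. Koponen, G. P. Lepage and A. T. Lytle, arXiv:2102.09609.
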